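# Minimax estimation of the transition density of a noisy, slowly mixing Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract:** A stationary Markov chain is observed with additive noise of known law, and we estimate its transition density on a square. No smoothness is required of the stationary density, and the $\beta$-mixing coefficients need only be $O(k^{-\theta})$ for some $\theta>0$. For ordinary smooth noise of any order $\gamma>0$, we prove an oracle inequality with remainder $n^{-\min(\theta,1)}$. Over anisotropic Besov balls of mean smoothness $\bar\alpha$, the minimax squared risk is of order $n^{-2\bar\alpha/(2\bar\alpha+4\gamma+2)}+n^{-\theta}$. It is attained without knowledge of the smoothness, of $\theta$, or of a lower bound on the stationary density. We also find the minimax rate for supersmooth noise, where a boundary effect produces a power of $\log\log n$.

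## 1. Introduction

We observe
$$Y_i=X_i+\varepsilon_i,\qquad i=1,\dots,n+1,$$
where $(X_i)$ is a real stationary Markov chain and the $\varepsilon_i$ are i.i.d., independent of the chain, with known density $q$. The target is the transition density $\Pi$ of the chain on $A=[0,1]^2$. The stationary density $f$ is unknown.

Clémençon (2003) studied this problem for noise of order $\gamma$ when $f$ and $f\Pi$ both have smoothness $\alpha$. He proved the lower bound $n^{-2\alpha/(2\alpha+4\gamma+2)}$ and reached it up to a logarithm. The quotient estimator of Lacour (2008b) removes the logarithm and covers supersmooth noise. It needs smoothness of $f$ and $f\Pi$ on the whole space, and a mixing exponent $\theta>6$.

The closest work is Lacour (2008a), which gives an oracle inequality and the same rate with no smoothness of $f$. It assumes $\gamma>3/4$, $\theta>8$, a bounded $q$ and a known lower bound on $f$. It excludes supersmooth noise and leaves the minimax rate open. We know of no later improvement for this model.

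When the chain is observed directly, more is known (Lacour (2007), Akakpo and Lacour (2011), Sart (2014)). Sart needs no mixing for a random Hellinger loss, but his conditions for a deterministic loss require $\theta>1$. In other nonparametric problems, Deb and Mukherjee (2024) showed that i.i.d. rates can survive non-summable mixing coefficients.

We prove three results.

1. An oracle inequality of Lacour's type holds for all $\gamma>0$ and all $\theta>0$, over anisotropic models (Theorem 1).
2. We determine the minimax rate and attain it adaptively. Lacour's rate is attainable if and only if $\theta\ge 2\alpha/(2\alpha+4\gamma+2)$, a threshold smaller than $1$ (Theorem 2).
3. We determine the minimax rate for supersmooth noise, Gaussian noise included (Theorem 3).

Our contrast is a weighted and localized form of the one in Lacour (2008a). It is also related to the errors-in-variables local polynomials of Delaigle, Fan and Carroll (2009). The selection rule is of the type introduced by Goldenshluger and Lepski (2011); see Comte and Lacour (2013) and Chichignoud et al. (2017) for its use in deconvolution. The main new step is a time reversal argument. It shows that $\Pi$ is negligible on the cells that a slowly mixing chain fails to visit.

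Section 2 lists the assumptions and Section 3 defines the estimators. The results and an outline of the main proof are in Section 4. Section 5 contains the proofs.

## 2. Study framework

### 2.1. Notations

We write $t^*(u)=\int e^{-ixu}t(x)dx$. The norm of $L^2(A)$ or $L^2([0,1])$ is $\|\cdot\|$, and that of $L^p(\mathbb R)$ is $\|\cdot\|_p$. The symbol $|\cdot|$ denotes the Euclidean norm of an array or the Lebesgue measure of a set. For $F\subset[0,1]$, $1_FT$ is the function $1_F(x)T(x,y)$. We put $\theta_1=\min(\theta,1)$.

### 2.2. Assumptions on noise

We assume one of the following, for all real $u$ and with positive constants.

**H1** (ordinary smooth) $|q^*(u)|\ge k_0(1+u^2)^{-\gamma/2}$.

**H1′** (supersmooth) $|q^*(u)|\ge k_0\exp(-a_0|u|^b)$.

Lower bounds need a converse condition, as in Fan (1991). In each case $q^*$ is assumed locally absolutely continuous on the stated range.

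**U** $|q^*(u)|+|q^{*\prime}(u)|\le k_1(1+u^2)^{-\gamma/2}$ on $\mathbb R$.

**U′** $|q^*(u)|+|q^{*\prime}(u)|\le k_1\exp(-a_1|u|^b)$ for $|u|\ge1$.

Laplace and Gamma laws satisfy H1 and U. Gaussian and Cauchy laws satisfy H1′ and U′.

### 2.3. Assumptions on the chain

**H2** The chain is stationary, with marginal law $\mu(dx)=f(x)dx$.

**H3** $0<f_0\le f\le L$ on $[0,1]$.

**H4** $\Pi\le L$ on $A$.

**H5** For some $\theta>0$ and all $k\ge1$,
$$\beta_k:=\int\sup_S|\Pi^k(x,S)-\mu(S)|\,\mu(dx)\le Lk^{-\theta},$$
where $\Pi^k$ is the $k$-step kernel.

**H6** For a known $M\ge1$ and all $x,y$, $\int\Pi(x,z)q(y-z)dz\le M$.

If $q$ is bounded, as in Lacour (2008a), H6 holds automatically with $M=1\vee\|q\|_\infty$. It also holds for every $q$ if $\Pi\le M$ on $\mathbb R^2$. We extend the chain to a stationary sequence indexed by $\mathbb Z$.

## 3. Estimation procedure

In this section H1 is in force.

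### 3.1. Projection spaces

Fix an integer $r\ge1$. Let $\mathcal I_j$ be the set of intervals $I=[k2^{-j},(k+1)2^{-j})$, $0\le k<2^j$. For a function $u$ on $[0,1]$, put $u_I(x)=u(2^jx-k)1_I(x)$.

For $m=(j,l)$, let $\mathbb S_m$ consist of the functions that are polynomials of degree less than $r$ in each variable on every $I\times J$, $I\in\mathcal I_j$, $J\in\mathcal I_l$. Set
$$D_m=2^{j+l},\qquad \sigma_m^2=\frac{M^2D_m^{2\gamma+1}}{n},\qquad \mathcal M_n=\{m:\ D_m^{2\gamma+1}\le n,\ j\le j_n\},$$
where $j_n$ is the largest $j$ with $2^{j(2\gamma+1)}\le1\vee(n/\log^4n)$. The set $\mathcal M_n$ is stable under the coordinatewise minimum $m\wedge m'$.

For $t\in C_c^\infty(\mathbb R)$, the usual deconvolution operator is
$$v_t(x)=\frac1{2\pi}\int e^{ixu}\frac{t^*(u)}{q^*(-u)}du .$$
By Fubini's theorem, $\mathbb E\,v_t(x+\varepsilon_1)=t(x)$. We apply it entrywise to vectors and matrices.

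**Lemma 1.** *Fix $u_1,\dots,u_d\in C_c^\infty(0,1)$ and let $t=2^{j/2}\sum_{I\in\mathcal I_j}\sum_iz_{I,i}(u_i)_I$. Then*
$$\|v_t\|_2^2\le c\,2^{2j\gamma}|z|^2,\qquad \|v_t\|_\infty^2\le c\,2^{j(2\gamma+1)}|z|^2,$$
*where $c$ depends only on $\gamma$, $k_0$ and the $u_i$.*

### 3.2. Construction of a contrast

Fix a nonzero $w\in C_c^\infty(0,1)$ with $0\le w\le1$. Let the column vector $p$ list an orthonormal basis, in $L^2(w\,dx)$, of the polynomials of degree less than $r$. Put $t_I=|I|^{-1}w_Ip_I$, so that $\int t_Ip_I^\top$ is the identity matrix. Define
$$\hat G_I=\frac1n\sum_{k=1}^nv_{t_Ip_I^\top}(Y_k),\qquad \hat Z_{IJ}=\frac1n\sum_{k=1}^nv_{t_I}(Y_k)\,v_{t_J}(Y_{k+1})^\top .$$
For $T(x,y)=\sum_{I,J}p_I(x)^\top a_{IJ}\,p_J(y)$ in $\mathbb S_m$, the contrast is
$$\sum_{I,J}|I||J|\operatorname{tr}\big(a_{IJ}^\top\hat G_Ia_{IJ}-2a_{IJ}^\top\hat Z_{IJ}\big).$$
Up to an additive constant, its expectation is $\sum_{I,J}\iint(T-\Pi)^2w_I(x)w_J(y)f(x)\,dxdy$.

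**Remark 1.** The weight makes every function that we deconvolve smooth on the whole line. Lacour (2008a) relies instead on the Fourier decay stated in her inequality (4). That decay cannot hold for all the edge wavelets, because her spaces contain the discontinuous function $1_A$. We use none of the bounds derived from it.

### 3.3. Definition of the estimators

For $\tau>0$, let $E_j(\tau)$ be the union of the $I\in\mathcal I_j$ for which the smallest eigenvalue of $\hat G_I$ is at least $\tau$. We minimize the contrast on these cells and put zero on the others:
$$\hat\Pi_m^\tau(x,y)=\sum_{I\subset E_j(\tau)}\ \sum_{J\in\mathcal I_l}p_I(x)^\top\hat G_I^{-1}\hat Z_{IJ}\,p_J(y).$$
Given a family of estimators $(\hat T_m)$ and a penalty, we select
$$\hat m\in\arg\min_m\{\Gamma(m)+\operatorname{pen}(m)\},\qquad \Gamma(m)=\max_{m'}\big(\|\hat T_{m'}-\hat T_{m\wedge m'}\|^2-\operatorname{pen}(m')\big)_+ . \tag{1}$$

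**Fixed threshold.** The estimator $\tilde\Pi$ is selected by (1) from $(\hat\Pi_m^\tau)_{m\in\mathcal M_n}$, with $\operatorname{pen}(m)=K\tau^{-2}\sigma_m^2$.

**Data-driven threshold.** Put $i_n=\lceil\log_2\log n\rceil$ and $\tau_i=1/(i+1)$. Let $i(x)$ be the smallest $i\in\{0,\dots,i_n-1\}$ such that $x\in E_j(\tau_i)$ for all $j\le j_n$. If there is none, let $i(x)=i_n$. With $F_i=\{x:i(x)=i\}$, define
$$\check\Pi_m=\sum_{i=0}^{i_n}1_{F_i}\hat\Pi^{\tau_i}_{m+(i,i)},\qquad \hat K=\sum_{i=0}^{i_n}|F_i|\,\tau_i^{-2}\,4^{i(2\gamma+1)} .$$
Here $m=(j,l)$ ranges over the pairs with $l\ge i_n$ and $m+(i_n,i_n)\in\mathcal M_n$. The estimator $\check\Pi$ is selected by (1) from this family, with $\operatorname{pen}(m)=K\hat K\sigma_m^2$. When $q$ is bounded, it uses no information about the chain.

## 4. Results

### 4.1. Risk and rates of convergence

Let $d(\Pi,\mathbb S_m)=\inf_{T\in\mathbb S_m}\|\Pi-T\|$.

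**Theorem 1.** *There are constants $c_0=c_0(r,w)>0$ and $K_0=K_0(r,w,\gamma,k_0)$ with the following property. Assume H1–H6, with any $\gamma>0$ and $\theta>0$. If $0<\tau\le c_0f_0$ and $K\ge K_0$, then for all $n\ge3$,*
$$\mathbb E\|\tilde\Pi-\Pi\|^2\le C\inf_{m\in\mathcal M_n}\Big\{d^2(\Pi,\mathbb S_m)+\frac{D_m^{2\gamma+1}}n\Big\}+\frac{C}{n^{\min(\theta,1)}},$$
*where $C$ depends only on $r,w,\gamma,k_0,K,\tau,f_0,L,M,\theta$.*

For $j=l$ the variance term is $2^{j(4\gamma+2)}/n$, as in Theorem 1 of Lacour (2008a). Her remainder $1/n$ is obtained as soon as $\theta\ge1$.

Let $\alpha=(\alpha_1,\alpha_2)\in(0,r)^2$. Let $\Delta^r_{h,i}$ be the $r$-th difference of step $h$ in the $i$-th variable. We denote by $\mathcal C(\alpha,\theta)$ the class of chains satisfying H2–H6 and the Besov condition
$$\|\Delta^r_{h,i}\Pi\|\le Lh^{\alpha_i},\qquad 0<h<1/r,\quad i=1,2, \tag{2}$$
where the norm is taken over the points at which the difference involves only values on $A$. Put
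$$\bar\alpha=\frac{2}{1/\alpha_1+1/\alpha_2},\qquad\underline\alpha=\min(\alpha_1,\alpha_2),\qquad\psi_n=n^{-2\bar\alpha/(2\bar\alpha+4\gamma+2)}.$$

In the next two theorems, $n$ is large enough, $c'$ and $C$ are positive constants not depending on $n$, and infima are over all estimators. For the lower bounds we assume $f_0\le1/4$ and $L,M\ge2$.

**Theorem 2.** *Under H1, with $K\ge K_0$,*
$$\sup_{\mathcal C(\alpha,\theta)}\mathbb E\|\check\Pi-\Pi\|^2\le C(\psi_n+n^{-\theta})$$
*for every $\alpha\in(0,r)^2$ and $\theta>0$. Under U,*
$$\inf_{\hat T}\sup_{\mathcal C(\alpha,\theta)}\mathbb E\|\hat T-\Pi\|^2\ge c'(\psi_n+n^{-\theta}).$$

In particular, for $\theta<1$ the exponent in the remainder of Theorem 1 cannot be improved.

**Theorem 3.** *Drop H6 from the definition of $\mathcal C(\alpha,\theta)$, and set*
$$\psi_n'=\begin{cases}(\log n)^{-2\underline\alpha/b}&\text{if }\underline\alpha<1/2,\\ (\log\log n)^{2\underline\alpha}(\log n)^{-2\underline\alpha/b}&\text{if }\underline\alpha\ge1/2.\end{cases}$$
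*For every $\theta>0$, the minimax risk $\inf_{\hat T}\sup_{\mathcal C(\alpha,\theta)}\mathbb E\|\hat T-\Pi\|^2$ is at most $C\psi_n'$ under H1′, and at least $c'\psi_n'$ under U′.*

No iterated logarithm appears under the global smoothness assumptions of Lacour (2008b). It appears here because oscillations outside $A$ can hide a bump just inside $A$. The estimator used for $\underline\alpha\ge1/2$ depends only on $r$ and the noise. The one used for $\underline\alpha<1/2$ also depends on $\underline\alpha$, and we do not claim adaptation in that range.

### 4.2. Sketch of proof of Theorem 1

We center $\hat G_I$ and $\hat Z_{IJ}$ using the random measure
$$\mu_n(dx)=\frac1n\sum_{k=1}^n\Pi(X_{k-1},x)\,dx$$
in place of $\mu$. The errors are then sums of martingale differences, and their control needs no mixing (Proposition 1).

Mixing enters only through the discarded cells. For $\theta<1$, their total length at level $j$ is bounded only by about $(2^j/n)^\theta$, which is too large. We therefore show that $\Pi$ is small there.

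Count the transitions from a cell $I$ into $[0,1]$, with suitable weights, in both directions of time. Forward, the count is small if $I$ is rarely visited. Backward, it is close to the empirical mean of a bounded function, whose expectation is the squared norm of the average of $\Pi(x,\cdot)$ over $I$. Such an empirical mean rarely falls far below its expectation, unless that expectation is below about $n^{-\theta/(1+\theta)}$.

Up to approximation errors and small powers of $n$, the discarded cells thus cost
$$(2^j/n)^\theta\,n^{-\theta/(1+\theta)}\le2^j/n+n^{-\theta/(1-\theta^2)},$$
which is negligible (Proposition 2).

## 5. Detailed proofs

Constants $c$ depend only on $r,w,\gamma,k_0$ and on fixed auxiliary functions. Constants $C$ and $c'>0$ may depend on all fixed parameters, but not on $n$ or on the particular chain. The same holds for the threshold implicit in "$n$ large".

### 5.1. Proof of Lemma 1

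Terms attached to different intervals have disjoint supports. Hence $\|t^{(k)}\|_2\le c2^{jk}|z|$ for every integer $k\le\gamma+2$. By Parseval's identity and Hölder's inequality,
$$\int(1+u^2)^s|t^*(u)|^2du\le c\,2^{2js}|z|^2\qquad(0\le s\le\gamma+1).$$
With H1, this gives $\|v_t\|_2\le c2^{j\gamma}|z|$ and $\|v_t'\|_2\le c2^{j(\gamma+1)}|z|$. Finally, $\|v_t\|_\infty^2\le\|v_t\|_2\|v_t'\|_2$. ∎

We record a consequence. Consider the array
$$\Phi_m(y,y')=\big(\sqrt{|I||J|}\,v_{t_I}(y)v_{t_J}(y')^\top\big)_{I,J},$$
which has $r^2D_m$ entries. By duality, and because operator norms multiply under tensor products,
$$|\Phi_m|^2\le cD_m^{2\gamma+1},\qquad\iint\langle z,\Phi_m\rangle^2\le cD_m^{2\gamma}|z|^2. \tag{3}$$
In particular, we always have
$$\|\hat\Pi_m^\tau\|^2\le c\tau^{-2}n\qquad(m\in\mathcal M_n). \tag{4}$$

### 5.2. Proof of Theorem 1

By (4), we may assume that $n$ is large. Define
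$$G_I=\int t_Ip_I^\top d\mu_n,\qquad Z_{IJ}=\iint t_I(x)t_J(y)^\top\Pi(x,y)\,\mu_n(dx)dy,$$
and put $\xi_I=\hat G_I-G_I$ and $\zeta_{IJ}=\hat Z_{IJ}-Z_{IJ}$. For $m=(j,l)$ and $x\in I\in\mathcal I_j$, let
$$N_m(x)=\sum_{J\in\mathcal I_l}|J||\zeta_{IJ}|^2+(2^l\wedge L^2)|\xi_I|^2 .$$

Let $P_j$ be the orthogonal projection, in the variable $x$, onto piecewise polynomials of degree less than $r$ on $\mathcal I_j$. In the variable $y$ we use
$$R_lu=\sum_{J\in\mathcal I_l}p_J^\top\int t_Ju .$$
This operator fixes piecewise polynomials of degree less than $r$ on $\mathcal I_l$, and it satisfies
$$\|R_lu\|^2\le c\min\Big\{\|u\|^2,\ 2^l\Big(\int_0^1|u|\Big)^2\Big\}. \tag{5}$$

Write $\|T\|_{(n)}^2=\iint_AT^2\mu_n(dx)dy$. Put $g=\Pi-P_j\Pi$, $g'=\Pi-R_l\Pi$ and
$$\mathcal B_m=\|g\|^2+\|g'\|^2+\|g\|_{(n)}^2+\|g'\|_{(n)}^2 .$$
Both operators fix $\mathbb S_m$, and $\mathbb E\mu_n=\mu$. Therefore
$$\mathbb E\mathcal B_m\le Cd^2(\Pi,\mathbb S_m). \tag{6}$$

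The following two propositions are proved in Sections 5.3 and 5.4.

**Proposition 1.** *For a suitable $c$, the variable $W=\max_{m\in\mathcal M_n}(\int_0^1N_m-c\sigma_m^2)_+$ satisfies $\mathbb EW\le C/n$. Moreover, for $n$ large, there is an event $\Omega_0$ with $\mathbb P(\Omega_0^c)\le Cn^{-3}$ on which:*

- *$|\xi_I|\le1/(2\log n)$ for every $I$ of level at most $j_n$;*
- *$\sup_xN_m(x)\le c\sigma_m^2$ for every $m=(j,l)\in\mathcal M_n$ with $2^l\ge\log n$.*

**Proposition 2.** *Let $\tau_*=c_0f_0$, for a suitable $c_0(r,w)\in(0,1]$. For $n$ large, there is an event $\Omega_1$ with $\mathbb P(\Omega_1^c)\le Cn^{-\theta_1}$ such that, on $\Omega_0\cap\Omega_1$, for all $j\le j'\le j_n$ and all $l$,*
$$\|1_{E_{j'}(\tau_*)^c}\Pi\|^2\le C\mathcal B_{(j,l)}+\sigma^2_{(j',0)}+Cn^{-\theta_1},\qquad |E_{j'}(\tau_*)^c|\le Cn^{-\delta_0}.$$
*Here $\delta_0=\delta_0(\gamma,\theta)>0$, and complements are taken in $[0,1]$.*

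The next lemma involves no probability.

**Lemma 2.** *Let $1/\log n\le\tau\le1$, let $F\subset[0,1]$ be measurable, and put $\Lambda_j=\|1_{F\setminus E_j(\tau)}\Pi\|^2$. On $\Omega_0$, for all $m=(j,l)$ and $m'=(j',l')$ in $\mathcal M_n$,*
$$\|1_F(\hat\Pi_m^\tau-\Pi)\|^2\le\frac c{\tau^2}\int_FN_m+\frac c\tau\mathcal B_m+c\Lambda_j,$$
$$\|1_F(\hat\Pi_{m'}^\tau-\hat\Pi^\tau_{m\wedge m'})\|^2\le\frac c{\tau^2}\int_F(N_{m'}+N_{m\wedge m'})+\frac c\tau\mathcal B_m+c(\Lambda_j+\Lambda_{j'})1_{j'\ge j}.$$

*Proof.* Write $E=E_{j'}(\tau)$. Summing over $I\in\mathcal I_{j'}$, define
$$\hat P_{j'}T(x,y)=\sum_{I\subset E}p_I(x)^\top\hat G_I^{-1}\int t_I\,T(\cdot,y)\,d\mu_n .$$
For $I\subset E$ we have $G_I\preceq\frac32\hat G_I$, since $|\xi_I|\le\tau/2$. Let $z=\int t_IT(\cdot,y)d\mu_n$. By the Cauchy–Schwarz inequality, for every vector $u$,
$$(u^\top z)^2\le(u^\top G_Iu)\,|I|^{-1}\int_IT(\cdot,y)^2d\mu_n .$$
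Take $u=\hat G_I^{-1}z$ and use $|u|^2\le\tau^{-1}u^\top z$. After summation and integration, we get
$$\|\hat P_{j'}T\|^2\le c\tau^{-1}\|T\|_{(n)}^2. \tag{7}$$
By the definition of $\zeta_{IJ}$,
$$\hat\Pi^\tau_{m'}=\hat P_{j'}R_{l'}\Pi+e,\qquad\|e(x,\cdot)\|^2\le c\tau^{-2}N_{m'}(x). \tag{8}$$

Suppose first that $j'\ge j$. On each $I\in\mathcal I_{j'}$, the function $T=R_{l'}P_j\Pi$ has the form $p_I(x)^\top a_I(y)$. Hence
$$\hat P_{j'}T=1_ET+e',\qquad e'=-\sum_{I\subset E}p_I^\top\hat G_I^{-1}\xi_Ia_I .$$
Now $|P_j\Pi(x,y)|$ is at most $c$ times the average of $\Pi(\cdot,y)$ over the interval of $\mathcal I_j$ containing $x$. Since $\Pi\le L$ and $\int\Pi(x,y)dy=1$, (5) gives
$$\int|a_I(y)|^2dy\le\sup_x\|T(x,\cdot)\|^2\le c(2^{l'}\wedge L^2).$$
So $e'$ obeys the same bound as $e$. Moreover,
$$\hat\Pi^\tau_{m'}-R_{l'}\Pi=e+e'+\hat P_{j'}R_{l'}g-1_ER_{l'}g-R_{l'}(1_{E^c}\Pi).$$
By (5) and (7),
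$$\|1_F(\hat\Pi^\tau_{m'}-R_{l'}\Pi)\|^2\le c\tau^{-2}\int_FN_{m'}+c\tau^{-1}\mathcal B_m+c\Lambda_{j'} .$$
Taking $m'=m$ gives the first assertion. For the second, apply this bound to $m'$ and to $m\wedge m'=(j,l\wedge l')$, and note that $(R_{l'}-R_{l\wedge l'})\Pi$ is either $0$ or $R_{l'}g'$.

If $j'<j$, then $m\wedge m'=(j',l\wedge l')$. By (8), the difference of the two estimators is $\hat P_{j'}(R_{l'}-R_{l\wedge l'})\Pi$ plus two terms of type $e$. Inequality (7) concludes. ∎

We can now prove the theorem. The triangle inequality through $\hat T_{m\wedge\hat m}$ and $\hat T_m$ shows that rule (1) satisfies, for every $m$,
$$\|\hat T_{\hat m}-\Pi\|^2\le6\{\Gamma(m)+\operatorname{pen}(m)\}+3\|\hat T_m-\Pi\|^2. \tag{9}$$
Apply Lemma 2 with $F=[0,1]$. Bound $\Lambda_j$ and $\Lambda_{j'}$ by Proposition 2 on $\Omega_1$, which is allowed since $E_j(\tau)\supset E_j(\tau_*)$, and by $L^2$ on $\Omega_1^c$.

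The terms depending on $m'$ add up to at most $c\tau^{-2}\sigma_{m'}^2$. For $K\ge K_0$ they are absorbed by $\operatorname{pen}(m')$. Thus, on $\Omega_0$,
$$\|\tilde\Pi-\Pi\|^2\le C\big(\mathcal B_m+\sigma_m^2+W+n^{-\theta_1}+1_{\Omega_1^c}\big).$$
Take expectations, using (6), and use (4) on $\Omega_0^c$. ∎

### 5.3. Proof of Proposition 1

Let $\mathcal F_k$ be generated by the $X_i$ and $\varepsilon_i$ with $i\le k$. The array $(\sqrt{|I||J|}\,\zeta_{IJ})$ equals
$$\frac1n\sum_{k=1}^n\big\{\Phi_m(Y_k,Y_{k+1})-\mathbb E[\Phi_m(Y_k,Y_{k+1})\mid\mathcal F_{k-1}]\big\}.$$
The terms with $k$ even form a martingale difference sequence, and so do those with $k$ odd.

By H6 applied twice, the density of $(Y_k,Y_{k+1})$ given $\mathcal F_{k-1}$ is at most $M^2$. By (3), Lemma 3 of Section 5.7 applies with
$$d=r^2D_m,\qquad V=cM^2D_m^{2\gamma},\qquad B^2=cD_m^{2\gamma+1}.$$
So, for $x\ge1$, with probability at least $1-2e^{-x}$,
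$$\sum_{I,J}|I||J||\zeta_{IJ}|^2\le c\sigma_m^2(1+x/D_m+x^2/n). \tag{10}$$
For a single $I$, the dimension is $r^22^l$, while $V$ and $B^2$ are multiplied by $2^j$. With the same probability,
$$\sum_J|J||\zeta_{IJ}|^2\le c\sigma_m^2(1+x2^{-l}+2^jx^2/n). \tag{11}$$
Applying Lemma 1 to the entries of $wpp^\top$, the same argument bounds $\sum_I|I||\xi_I|^2$ as in (10), and $|\xi_I|^2$ as in (11), both with $m=(j,0)$.

In (10), take $x=(D_m\wedge\sqrt n)+t$ and integrate over $t\ge0$. For a suitable $c$, the expected excess of the left side over $c\sigma_m^2$ is at most $C\sigma_m^2e^{-(D_m\wedge\sqrt n)}$. These bounds sum over $\mathcal M_n$ to at most $C/n$. The same is true for $\Xi_j=\sum_I|I||\xi_I|^2$, and
$$(2^l\wedge L^2)\,\Xi_j\le c\sigma_m^2+L^2\big(\Xi_j-c\sigma^2_{(j,0)}\big)_+ .$$
This proves $\mathbb EW\le C/n$.

Next take $x=5\log n$ in the single-cell bounds, with a union bound over the $O(n\log n)$ pairs $(I,l)$. On the resulting event,
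$$|\xi_I|^2\le c\sigma_{(j,0)}^2\log n\le C/\log^3n .$$
If $2^l\ge\log n$, the right side of (11) is at most $c\sigma_m^2$. In that case we also have $L^2|\xi_I|^2\le\sigma_m^2$ for $n$ large, because $\gamma>0$. ∎

### 5.4. Proof of Proposition 2

Let $\vartheta=\min(\theta,3/4)$. Then $\vartheta/(1-\vartheta^2)>\theta_1$, so we can fix $\epsilon>0$ with
$$\frac{\vartheta/(1+\vartheta)-2\epsilon}{1-\vartheta}\ge\theta_1,\qquad\delta_0:=\frac{2\gamma\vartheta}{2\gamma+1}-\epsilon>0. \tag{12}$$
Put $\rho_n=n^{\epsilon-\vartheta/(1+\vartheta)}$. A direct computation gives
$$n^\epsilon(n\rho)^{-\vartheta}<\rho\qquad\text{whenever }\rho\ge\rho_n. \tag{13}$$
The event $\Omega_1$ is the intersection of the events met in Steps 1 and 2.

*Step 1: the length of the discarded cells.* By uniform continuity, there is an integer $s=s(r,w)$ such that
$$\sum_{I'\in\mathcal I_s}|I'|\inf_{I'}w\,(u^\top p)^2\ge\tfrac12\qquad\text{for all unit vectors }u.$$
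By equivalence of norms, there is $c_1=c_1(r,w)\ge1$ with the following property. If $I'\subset I$ are dyadic intervals with $|I'|=2^{-s}|I|$, and $\pi$ is a polynomial of degree less than $r$, then
$$\sup_I|\pi|\le c_1|I'|^{-1}\int_{I'}|\pi|. \tag{14}$$
Set $c_0=1/(384c_1)$. Call a dyadic interval $I'$ *starved* if $\mu_n(I')<3\tau_*|I'|$. This implies $\mu_n(I')<\mu(I')/8$.

If $I\in\mathcal I_{j'}$ contains no starved interval of level $j'+s$, then $G_I\succeq\frac32\tau_*\mathrm{Id}$. On $\Omega_0$, such an $I$ lies in $E_{j'}(\tau_*)$.

For each $i\le j_n+s$, apply Lemma 4 of Section 5.7 to the family $\{\int_{I'}\Pi(\cdot,y)dy:I'\in\mathcal I_i\}$, with $\rho=f_02^{-i}$. Together with (13), it gives
$$|E_{j'}(\tau_*)^c|\le Cn^\epsilon(2^{j'}/n)^\vartheta,\qquad\text{and this length is }0\text{ unless }2^{j'+s}>f_0/\rho_n. \tag{15}$$
Since $2^{j'}\le n^{1/(2\gamma+1)}$, the second assertion of the proposition follows.

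*Step 2: time reversal.* For a dyadic $I'$ of level at most $j_n+s$, define
$$\chi(y)=1_{[0,1]}(y)\,|I'|^{-1}\int_{I'}\Pi(x,y)dx,\qquad \phi(x)=1_{I'}(x)\int\Pi(x,y)\chi(y)dy .$$
Both functions take values in $[0,L]$.

The function $U=f_0L^{-2}\chi^2/f$, set to $0$ outside $[0,1]$, takes values in $[0,1]$. Its mean is $\mu(U)=f_0L^{-2}\|\chi\|^2$. Apply Lemma 4 and (13) to the families $\{U\}$ with $\mu(U)\ge\rho_n$. We obtain, for all $I'$ at once,
$$\|\chi\|^2\ge L^2\rho_n/f_0\quad\Longrightarrow\quad\frac1n\sum_{k=1}^n\frac{\chi^2}{f}(X_{k+1})\ge\frac{\|\chi\|^2}8. \tag{16}$$

We also use an elementary fact. Let $T_k\in[0,L]$ be adapted variables, with means $\bar T_k$ conditional on the past. On $[0,1]$ we have $e^z\le1+2z$ and $e^{-z}\le1-z/2$. Hence
$$\exp\sum_k(T_k-2\bar T_k)/L\qquad\text{and}\qquad\exp\sum_k(\bar T_k/2-T_k)/L$$
have expectation at most $1$. By Markov's inequality, each of
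$$\sum T_k\le2\sum\bar T_k+4L\log n,\qquad\sum\bar T_k\le2\sum T_k+8L\log n \tag{17}$$
holds with probability at least $1-n^{-4}$.

Take $T_k=1_{I'}(X_k)\chi(X_{k+1})$. By the Markov property in reversed time and H3,
$$\mathbb E[T_k\mid X_i,\ i\ge k+1]=\frac{\chi}{f}(X_{k+1})\int_{I'}f(x)\Pi(x,X_{k+1})dx\ge f_0|I'|\,\frac{\chi^2}f(X_{k+1}).$$
In forward time, $\mathbb E[T_k\mid X_i,\ i\le k]=\phi(X_k)$. In turn, the conditional means of the variables $\phi(X_k)$ add up to $n\int\phi\,d\mu_n$.

Use the second inequality of (17) backward, and then the first one twice forward. There are $O(n)$ intervals, so outside an event of probability $Cn^{-3}$, every $I'$ satisfies
$$f_0|I'|\,\frac1n\sum_{k=1}^n\frac{\chi^2}f(X_{k+1})\le8\int\phi\,d\mu_n+\frac{32L\log n}n. \tag{18}$$

*Step 3: conclusion.* Let $I\in\mathcal I_{j'}$ be discarded, and let $I'\subset I$ be a starved interval of level $j'+s$. With $g=\Pi-P_j\Pi$, put
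$$a=\sup_{x\in I}\|P_j\Pi(x,\cdot)\|,\qquad b_I=\|1_Ig\|+\|1_Ig\|_{(n)} .$$
Since $j\le j'$, (14) applies to $P_j\Pi(\cdot,y)$ for each $y$. As $\Pi\ge0$, it gives
$$a\le c_1\big(\|\chi\|+|I'|^{-1/2}b_I\big). \tag{19}$$
Because $I'$ is starved,
$$\int\phi\,d\mu_n\le\|\chi\|\big(a\,\mu_n(I')+\mu_n(I')^{1/2}b_I\big)\le3c_1\tau_*|I'|\|\chi\|^2+C|I'|^{1/2}\|\chi\|\,b_I .$$
We have $24c_1\tau_*=f_0/16$. So, if $\|\chi\|^2\ge L^2\rho_n/f_0$, then (16) and (18) yield
$$\frac{f_0}{16}|I'|\|\chi\|^2\le C|I'|^{1/2}\|\chi\|\,b_I+C\frac{\log n}n .$$
In every case, therefore,
$$|I'|\|\chi\|^2\le C\Big(b_I^2+\frac{\log n}n+\rho_n|I|\Big).$$
By (19), the same bound holds for $\|1_I\Pi\|^2\le2|I|a^2+2b_I^2$. Sum over the discarded cells and use (15):
$$\|1_{E_{j'}(\tau_*)^c}\Pi\|^2\le C\mathcal B_{(j,l)}+C\frac{2^{j'}\log n}n+C\rho_nn^\epsilon\Big(\frac{2^{j'}}n\Big)^\vartheta .$$
By the inequality $x^\vartheta y\le x+y^{1/(1-\vartheta)}$ and (12), the last term is at most $C2^{j'}/n+Cn^{-\theta_1}$.

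By (15), the left side vanishes unless $2^{j'+s}>f_0/\rho_n$, and $1/\rho_n$ is a positive power of $n$. In that case, since $\gamma>0$, we have $C2^{j'}\log n/n\le\sigma^2_{(j',0)}$ for $n$ large. ∎

**Remark 2.** For $\theta\ge1$, Steps 2 and 3 can be skipped. Take $\vartheta<1$ close to $1$ and $\epsilon$ small. Then (15) gives $L^2|E_{j'}(\tau_*)^c|\le\sigma^2_{(j',0)}$ directly. Only Step 2 uses H3 in the second variable. So, for $\theta\ge1$, Theorem 1 holds on any compact rectangle $A_1\times A_2$, with H3 required on $A_1$ only.

### 5.5. Proof of Theorem 2

Throughout, $m=(j,l)$ is chosen with $2^j\asymp\psi_n^{-1/(2\alpha_1)}$ and $2^l\asymp\psi_n^{-1/(2\alpha_2)}$. Then $D_m^{2\gamma+1}\asymp n\psi_n$. For $n$ large, $m$ belongs to the index set of $\check\Pi$.

**Upper bound.** Whitney's inequality, in its averaged form, states that
$$\|u-P_ju\|^2\le c\,2^j\int_0^{2^{-j}/r}\|\Delta_h^ru\|^2_{L^2[0,1-rh]}\,dh$$
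(DeVore and Lorentz (1993), Chapters 6 and 12). Applied in each variable, together with (2) and (6), it gives
$$\mathbb E\mathcal B_{m+(i,i)}\le C\,2^{-2i\underline\alpha}\psi_n .$$

Apply Lemma 2 to $F_i$, $\tau_i$, $m+(i,i)$ and $m'+(i,i)$, and sum over $i$. The resulting terms are bounded as follows.

- By Proposition 1, the noise terms add up to at most $c\hat K\sigma_{m'}^2$ on $\Omega_0$.
- For $i<i_n$, the terms $\Lambda$ vanish by the definition of $F_i$.
- For $i=i_n$, we have $\tau_{i_n}\le\tau_*$ when $n$ is large, so Proposition 2 applies. Moreover $\sigma^2_{(j'+i_n,0)}\le\sigma^2_{m'}$, since $l'\ge i_n$.

As $\hat K\ge1$, the penalty again absorbs all terms depending on $m'$. By (9), on $\Omega_0$,
$$\|\check\Pi-\Pi\|^2\le C\Big(\sum_{i\le i_n}(i+1)\mathcal B_{m+(i,i)}+\hat K\sigma_m^2+n^{-\theta_1}+1_{\Omega_1^c}\Big).$$
The sum has expectation at most $C\psi_n$. The event $\Omega_0^c$ contributes at most $C/n$, by (4).

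It remains to show that $\mathbb E\hat K\le C$. Let $i_0$ be the first index with $\tau_{i_0}\le\tau_*$. The indices $i\le i_0$ contribute at most $C$ to $\hat K$. The sets $F_i$ with $i>i_0$ lie in $\bigcup_{j'\le j_n}E_{j'}(\tau_*)^c$. By Proposition 2, this union has expected length at most $C(n^{-\delta_0}\log n+n^{-\theta_1})$. All the weights in $\hat K$ are bounded by a power of $\log n$, so $\mathbb E\hat K\le C$.

**The lower bound $n^{-\theta}$.** We may assume $\theta<1$, since otherwise $n^{-\theta}\le\psi_n$. Put $\pi_0=n^{-\theta}/2$ and $\pi_1=\pi_0/(n(1-\pi_0))$. Consider the two densities $g_0(y)=1$ and $g_1(y)=1/2+y$ on $[0,1]$. For $i\in\{0,1\}$, define a chain $\Pi_i$ as follows.

- From a point of $[2,3]$, the next state is uniform on $[2,3]$ with probability $1-1/n$.
- From any other point, it is uniform on $[2,3]$ with probability $\pi_1$.
- In all remaining cases, it has density $g_i$.

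The stationary density is $(1-\pi_0)g_i+\pi_01_{[2,3]}$, and
$$\beta_k=2\pi_0(1-\pi_0)(1-1/n-\pi_1)^k\le n^{-\theta}e^{-k/n}\le k^{-\theta}.$$
Both chains belong to $\mathcal C(\alpha,\theta)$, and $\|\Pi_0-\Pi_1\|^2=(1-\pi_1)^2/12$.

With probability $\pi_0(1-1/n)^n\ge\pi_0/4$, the whole trajectory stays in $[2,3]$. On that event, the observations have the same law under both chains. So the two risks add up to at least $(\pi_0/8)\|\Pi_0-\Pi_1\|^2\ge c'n^{-\theta}$.

**The lower bound $\psi_n$.** Let $f(y)=\frac14\min(1,y^{-2})$. Fix an integer $s\ge\gamma$ and a nonzero $\phi\in C_c^\infty(0,1)$, and put $\varphi=\phi^{(s+1)}$. For $\omega\in\{0,1\}^{D_m/4}$ and a small constant $\eta>0$, set
$$\Pi_\omega(x,y)=f(y)+H_\omega(x,y),\qquad H_\omega(x,y)=\eta\sqrt{\psi_n}\sum_{I,J}\omega_{IJ}\,\varphi_I(x)\varphi_J(y).$$
Here $I\in\mathcal I_j$ ranges over the left half of $[0,1]$, and $J\in\mathcal I_l$ over the right half.

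The density $f$ is invariant, and the two-step transition density is $f(y)$. Thus $\beta_k=0$ for $k\ge2$. For $\eta$ small, condition (2) follows from
$$\|\Delta_h^ru\|\le\min(2^r\|u\|,\ h^r\|u^{(r)}\|). \tag{20}$$
So all these chains belong to $\mathcal C(\alpha,\theta)$.

Under $\omega=0$ the $X_k$ are i.i.d. The likelihood ratio of the hidden trajectory is $\prod_k(1+h(X_k,X_{k+1}))$, with $h=4H_\omega$. By the choice of supports, $h(x,y)h(y,z)=0$. The likelihood ratio of the observations is therefore
$$\sum_S\prod_{k\in S}\tilde h(Y_k,Y_{k+1}),\qquad\tilde h(Y_1,Y_2)=\mathbb E_0[h(X_1,X_2)\mid Y_1,Y_2],$$
where $S$ ranges over the subsets of $\{1,\dots,n\}$ with no two consecutive elements.

The function $\tilde h$ is centered in each variable. If $S\ne S'$ and $k$ is the least element of their symmetric difference, then $Y_k$ occurs in exactly one factor of the two products. So the terms of the sum are orthogonal. The Kullback–Leibler divergence of the observations then satisfies
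$$\mathrm{KL}(\mathbb P_\omega,\mathbb P_0)\le\log\sum_S(\mathbb E_0\tilde h^2)^{\#S}\le n\,\mathbb E_0\tilde h^2 .$$
Since $(f*q)(y)\ge c'/(1+y^2)$,
$$\mathbb E_0\tilde h^2\le C\iint(1+x^2)(1+y^2)\,[H_\omega*(q\otimes q)]^2(x,y)\,dxdy .$$

To bound this integral, let $t=2^{j/2}\sum_Iz_I\varphi_I$ and $\Phi=2^{j/2}\sum_Iz_I\phi_I$. Both $t$ and $xt$ have the form $2^{-js}\Theta^{(s)}$ with $\|\Theta\|_2\le c|z|$. Indeed, one can take $\Theta=2^{-j}\Phi'$ and $\Theta=2^{-j}(x\Phi'-s\Phi)$ respectively.

Use these representations for $|u|\le2^j$, and the bound $\|t\|_2+\|xt\|_2\le c|z|$ for $|u|>2^j$. With U, we get
$$\int(1+x^2)(t*q)^2\le C\int\frac{|t^*|^2+|(xt)^*|^2}{(1+u^2)^\gamma}du\le C2^{-2j\gamma}|z|^2 .$$
Taking tensor products,
$$\mathrm{KL}(\mathbb P_\omega,\mathbb P_0)\le Cn\eta^2\psi_nD_m^{-2\gamma}\le C\eta^2D_m .$$

The Varshamov–Gilbert lemma provides $N\ge2^{D_m/32}$ points $\omega$ which, together with $0$, are at mutual Hamming distance at least $D_m/32$. The corresponding $\Pi_\omega$ are at squared distance at least $c'\eta^2\psi_n$ from each other.

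For $\eta$ small, all the divergences to $\mathbb P_0$ are at most $(\log N)/10$. Under this condition, the minimax risk is at least a constant times the squared separation (Tsybakov (2009), Lemma 2.9 and Theorem 2.5). ∎

### 5.6. Proof of Theorem 3

**Upper bound.** Put $\lambda=(\log n/(8a_0))^{1/b}$. Define $\bar v_t$ like $v_t$, but integrating over $[-\lambda,\lambda]$ only. Then $\mathbb E\bar v_t(x+\varepsilon_1)=\bar t(x)$, where $\bar t^{\,*}=t^*1_{[-\lambda,\lambda]}$. If $\|t\|_1\le C$, then
$$\|\bar v_t\|_\infty\le C\lambda n^{1/8},\qquad\|\bar t\|_\infty\le C\lambda .$$

For such functions $t$ and $t'$, consider the empirical means of $\bar v_t(Y_k)$ and of $\bar v_t(Y_k)\bar v_{t'}(Y_{k+1})$. Given the chain, their terms are $1$-dependent. Their conditional expectations are empirical means of functions of $(X_k,X_{k+1})$ bounded by $C\lambda^2$, whose covariances at lag $k\ge2$ are at most $C\lambda^4\beta_{k-1}$. So both variances are at most
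$$C\lambda^4n^{-\min(\theta,1/2)}, \tag{21}$$
which is smaller than any power of $1/\lambda$ for $n$ large.

*Case $\underline\alpha\ge1/2$.* We use the classical cutoff built by repeated convolution. Let $\nu=\lceil(r+4)\log\lambda\rceil$. Let $w$ be the convolution of $1_{[1/4,3/4]}$ with $\nu$ copies of the uniform density on $[-1/(8\nu),1/(8\nu)]$. Then
$$1_{[3/8,5/8]}\le w\le1_{[1/8,7/8]},\qquad\|w^{(i)}\|_\infty\le(8\nu)^i\quad(i\le\nu).$$
In particular, the coefficients of the orthonormal polynomials $p$ are bounded uniformly in $\nu$.

Let $j$ be the largest integer with $8e\nu2^j\le\lambda$. By Leibniz's formula, every entry $t$ of $t_I$ or $t_Ip_I^\top$, $I\in\mathcal I_j$, satisfies $|t^*(u)|\le C(8\nu2^j/|u|)^\nu$. Hence
$$\|t-\bar t\|_\infty\le C\lambda e^{-\nu}\le C\lambda^{-r-3}.$$

We use the estimator $\hat\Pi^{1/\lambda}_{(j,j)}$, built with this $w$ and with $\bar v$ in place of $v$. Define $G_I,Z_{IJ},\xi_I,\zeta_{IJ}$ as in Section 5.2, but with $\mu$ in place of $\mu_n$. Then $G_I\succeq f_0\mathrm{Id}$ and $|Z_{IJ}|\le C$. The last display and (21) give
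$$\mathbb E|\xi_I|^2+\mathbb E|\zeta_{IJ}|^2\le C\lambda^{-2r-4}.$$

Let $T$ be the orthogonal projection of $\Pi$ on $\mathbb S_{(j,j)}$. Its coefficients $a_{IJ}$ are bounded by $C$. If $|\xi_I|\le f_0/2$, the cell $I$ is kept, and
$$|\hat G_I^{-1}\hat Z_{IJ}-a_{IJ}|^2\le C\Big(|\zeta_{IJ}|^2+|\xi_I|^2+\frac1{|I||J|}\iint_{I\times J}(\Pi-T)^2\Big).$$
The opposite event has probability at most $C\lambda^{-2r-4}$. On it, the squared error on the coefficients is at most $C\lambda^2(1+|\zeta_{IJ}|^2)$.

The risk is thus at most $C(2^{-2j\underline\alpha}+\lambda^{-2r-2})$. Since $2^j\asymp\lambda/\log\lambda$, this is at most $C\psi_n'$.

*Case $\underline\alpha<1/2$.* Let $\kappa\ge0$ be an even Schwartz function with integral $1$ and with $\kappa^*=0$ outside $[-1,1]$. Put $t_x=\lambda\kappa(\lambda(\cdot-x))$, so that $\bar t_x=t_x$. Let $\hat G(x)$ and $\hat Z(x,y)$ be the empirical means of $\bar v_{t_x}(Y_k)$ and $\bar v_{t_x}(Y_k)\bar v_{t_y}(Y_{k+1})$.

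With $d=\lambda^{-2\underline\alpha}$, estimate $\Pi$ by $\hat Z/\hat G$ at the points of $[d,1-d]^2$ where $\hat G\ge1/\lambda$, and by $0$ elsewhere. The frame $A\setminus[d,1-d]^2$ contributes at most $4L^2d$.

Since $\lambda d$ is a positive power of $\lambda$, the supremum and the integral of $t_x$ outside $[0,1]$ are $O(\lambda^{-2})$, uniformly in $x\in[d,1-d]$. So, on $[d,1-d]^2$, we have $f_0/2\le\mathbb E\hat G\le C$, $\mathbb E\hat Z\le C$ and
$$\mathbb E\hat Z-\Pi\,\mathbb E\hat G=\iint_At_x(x')t_y(y')f(x')[\Pi(x',y')-\Pi(x,y)]\,dx'dy'+O(1/\lambda).$$
By Marchaud's inequality (DeVore and Lorentz (1993), Chapter 2), (2) and H4 imply that first differences of step $h$ have norm at most $Ch^{\underline\alpha}$. By Minkowski's inequality, the right side above has $L^2$ norm at most $C\lambda^{-\underline\alpha}$.

The random errors are handled by (21), distinguishing as before whether $|\hat G-\mathbb E\hat G|\le f_0/4$ or not. The risk is at most $C\lambda^{-2\underline\alpha}$.

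**Lower bound.** Now let $\lambda=1+(3\log n/a_1)^{1/b}$. We construct below a real Schwartz function $g$ such that:

1. $g^*=0$ on $[-\lambda,\lambda]$, and $\|g\|_2+\|xg\|_2\le C\lambda$;
2. $\|g\|_1\le1/8$, and $|g|\le1/8$ on $[0,1]$;
3. on $[0,1]$, $\|\Delta_h^rg\|\le h^{\underline\alpha}$ and $\|g\|^2\ge c'\psi_n'$.

Given $g$, let $f=1/4$ on $[0,1]$ and $f=2|g|+c_ne^{-|x|}$ elsewhere, where $c_n>0$ makes $f$ a density. Choose $x_0$ such that $\varphi(x)=\cos(x+x_0)$ satisfies $\int f\varphi=0$. Define
$$h(x,y)=\begin{cases}g(x)\varphi(y)/f(x)&\text{if }\alpha_1\le\alpha_2,\\ \varphi(x)g(y)/f(y)&\text{otherwise.}\end{cases}$$
We compare $\Pi_0(x,y)=f(y)$ with $\Pi_1(x,y)=f(y)(1+h(x,y))$.

We have $|h|\le1/2$ and $\int g=\int g\varphi=0$. So both chains have invariant density $f$, and $\beta_k=0$ for $k\ge2$. On $A$, the difference $\Pi_1-\Pi_0$ is $g\otimes\varphi$ or $\varphi\otimes g$. Hence both chains belong to the class, and $\|\Pi_1-\Pi_0\|^2\ge c'\psi_n'$.

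By property 1, U′ and the inequality $\|u\|_1^2\le\pi\int(1+x^2)u^2$,
$$\max(\|g*q\|_1,\|(g\varphi)*q\|_1)\le C\lambda n^{-3}\le n^{-2}.$$
Expand the density $\prod_kf(x_k)\prod_k(1+h(x_k,x_{k+1}))$ over the subsets $S$ of $\{1,\dots,n\}$. Each term is a product of functions of one variable. Exactly $\#S$ of the factors are $g$ or $g\varphi$, and the others are $f$ or $f\varphi$.

After convolution with the noise, the two laws of the observations are thus at $L^1$ distance at most $(1+n^{-2})^n-1$, which tends to $0$. Le Cam's two-point argument gives the lower bound.

*Construction of $g$ for $\underline\alpha<1/2$.* Take $g(x)=\eta\lambda^{-\underline\alpha}\kappa(x)\cos(2\lambda x)$, with $\kappa$ as above and $\eta$ a small constant. Since $\kappa$ is analytic, it does not vanish identically on $[0,1]$. Properties 1–3 follow from (20) and the Riemann–Lebesgue lemma.

*Construction of $g$ for $\underline\alpha\ge1/2$.* Put $\nu=\lfloor\frac14\log\lambda\rfloor$, $\delta=1/(16\lambda)$ and $\ell=\nu\delta$. Then $\ell^{2\underline\alpha}\asymp\psi_n'$ and $8^\nu\ell\to0$. For a fixed nonzero $\phi\in C_c^\infty(0,1)$, let
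$$g_0=\ell^{\underline\alpha-1/2}\phi(\cdot/\ell).$$
We cancel the low frequencies of $g_0$ using translates that lie to the left of $0$. Consider the polynomial
$$Q(z)=1-z^\nu\sum_{k<\nu}\binom{\nu+k-1}k(1-z)^k .$$
The sum is a truncation of the Taylor series of $z^{-\nu}$ at $1$. So, for $|z|=1$ and $|1-z|\le1/8$,
$$|Q(z)|\le\sum_{k\ge\nu}2^{\nu+k}8^{-k}\le2^{1-\nu}.$$
The absolute values of the coefficients of $Q$ add up to at most $2\cdot8^\nu$.

Define $g_1$ by $g_1^*(u)=Q(e^{iu\delta})g_0^*(u)$. Then $g_1=g_0$ on $[0,\infty)$, the support of $g_1$ lies in $[-2\ell,\ell]$, and $\|g_1\|_1\le C8^\nu\ell\to0$.

Let $\kappa_1$ be a real even Schwartz function with $1_{[-1,1]}\le\kappa_1^*\le1_{[-2,2]}$, and put $g_2=g_1*\lambda\kappa_1(\lambda\,\cdot)$. For $|u|\le2\lambda$ we have $|1-e^{iu\delta}|\le1/8$. Since $2\lambda=\nu/(8\ell)$,
$$\|g_2^{(i)}\|_2\le(2\lambda)^i2^{1-\nu}\|g_0\|_2=o(\ell^{\underline\alpha-i})\qquad(0\le i\le r).$$
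It follows that $\|g_2\|_\infty=o(1)$. We also have $\|g_2\|_1\le C\|g_1\|_1$.

Take $g=\eta(g_1-g_2)$ with $\eta$ a small constant. Properties 1 and 2 follow from the bounds above. On $[0,1]$ we have $g=\eta(g_0-g_2)$, so $\|g\|\asymp\eta\ell^{\underline\alpha}$ and $\|g^{(r)}\|\le C\eta\ell^{\underline\alpha-r}$. Inequality (20) gives property 3. ∎

### 5.7. Technical lemmas

The first lemma is of a known type. Pinelis (1994) gives bounds in terms of the total variance, and Janz (2026) separates the trace from the operator norm. We include a short proof of the form we need.

**Lemma 3.** *Let $d_1,\dots,d_n$ be martingale differences in $\mathbb R^d$. Assume $|d_k|\le B$ and $\mathbb E_{k-1}\langle z,d_k\rangle^2\le V|z|^2$ for all $z$, where $\mathbb E_{k-1}$ is conditional on the past. Then, for $x\ge1$,*
$$\mathbb P\Big(\Big|\sum_kd_k\Big|>\tfrac32\sqrt{ndV}+3\sqrt{nVx}+2Bx\Big)\le e^{-x}.$$

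*Proof.* Put $a=\sqrt{ndV}$ and $u(z)=\sqrt{a^2+|z|^2}$. This function is convex and $1$-Lipschitz, and its Hessian is at most $a^{-1}\mathrm{Id}$. Let $S_k$ be the partial sums and $\Delta_k=u(S_k)-u(S_{k-1})$. Then $|\Delta_k|\le B$ and
$$0\le\Delta_k-\langle\nabla u(S_{k-1}),d_k\rangle\le|d_k|^2/(2a).$$
Hence $\mathbb E_{k-1}\Delta_k\le a/(2n)$ and $\mathbb E_{k-1}\Delta_k^2\le2V+B^2/(2n)$.

For $0<t\le1/B$, the inequality $e^z\le1+z+z^2$ on $[-1,1]$ gives
$$\mathbb Ee^{tu(S_n)}\le\exp\{3ta/2+t^2(2nV+B^2/2)\}.$$
Apply Markov's inequality with $t=\min(1/B,\sqrt{x/(2nV)})$. ∎

The first half of the next proof is a blocking argument in the spirit of Viennet (1997) and Rio (2000).

**Lemma 4.** *Assume H2 and H5. Let $\epsilon>0$ and $0<\vartheta<1$, with $\vartheta\le\theta$. Consider at most $n^2$ pairs $(\mathcal U,\rho)$. In each pair, $\mathcal U$ is a finite family of nonnegative functions with $\sum_{U\in\mathcal U}U\le1$ and $\mu(U)\ge\rho>0$ for all $U\in\mathcal U$. For $n$ large, with probability at least $1-Cn^{-\theta_1}$, every pair satisfies*
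$$\sum_{U\in\mathcal U}\mu(U)\,1\Big\{\frac1n\sum_{k=1}^nU(X_k)<\frac{\mu(U)}8\Big\}\le n^\epsilon(n\rho)^{-\vartheta}.$$
*By stationarity, the same holds with $X_{k-1}$ or $X_{k+1}$ in place of $X_k$.*

*Proof.* Fix an integer $\nu\ge16/\epsilon$, and let $n'=\lfloor n/(2\nu)\rfloor\ge n/(3\nu)$. In $\{1,\dots,n\}$, take $\nu$ windows of length $n'$, separated by gaps of length $n'$. For one window and one pair, let $\bar U$ be the mean of $U(X_k)$ over the window, and put
$$\Sigma=\sum_U\mu(U)1\{\bar U<\mu(U)/2\}.$$
We first show that
$$\mathbb E\Sigma\le C(n\rho)^{-\vartheta}. \tag{22}$$

Since $\Sigma\le1$, we may assume $n'\rho\ge1$. The condition $\sum U\le1$ gives $\sum_U\operatorname{Var}U(X_0)\le1$ and, for $k\ge1$,
$$\sum_U|\operatorname{Cov}(U(X_0),U(X_k))|\le\sum_U\mathbb E|\Pi^kU(X_0)-\mu(U)|\le2\beta_k. \tag{23}$$

Cut the window into consecutive blocks of length $h=\lceil n'\rho\rceil$, the last one possibly shorter. For a block starting at time $k$, consider the sum of $U(X_i)-\mu(U)$ over the block. Split this sum into its conditional expectation given $(X_i)_{i\le k-h}$ and a remainder.

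The remainders of blocks of the same parity are orthogonal. Each has second moment at most that of the block sum. Thus $\bar U-\mu(U)=a_U+b_U$, where $a_U$ collects the remainders and, by (23),
$$\sum_U\mathbb Ea_U^2\le\frac C{n'}\Big(1+\sum_{k=1}^h\beta_k\Big)\le\frac{Ch^{1-\vartheta}}{n'},\qquad\sum_U\mathbb E|b_U|\le2\beta_h\le Ch^{-\vartheta}.$$
Since $\mu(U)1\{\bar U<\mu(U)/2\}\le16a_U^2/\rho+4|b_U|$, (22) follows.

Call a window *regular* for a pair if $\Sigma\le n^\epsilon(n\rho)^{-\vartheta}/\nu$. By (22), a window is irregular with probability at most $Cn^{-\epsilon}$. If the windows were independent, the probability that some pair has at least $\nu/4$ irregular windows would be at most
$$n^2\,2^\nu(Cn^{-\epsilon})^{\nu/4}\le Cn^{-2}.$$
By the Markov property, the joint law of the windows is within total variation distance $\nu\beta_{n'}$ of the product of their laws. So the true probability is at most $Cn^{-\theta_1}$.

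Outside that event, fix a pair. If $\bar U\ge\mu(U)/2$ in every regular window, then
$$\frac1n\sum_{k=1}^nU(X_k)\ge\frac{3\nu}4\cdot\frac{n'}n\cdot\frac{\mu(U)}2\ge\frac{\mu(U)}8 .$$
So every $U$ counted in the statement is also counted in the $\Sigma$ of some regular window. Adding these at most $\nu$ quantities gives the result. ∎

## References

- Akakpo, N. and Lacour, C. (2011). Inhomogeneous and anisotropic conditional density estimation from dependent data. *Electron. J. Stat.* 5.
- Chichignoud, M., Hoang, V. H., Pham Ngoc, T. M. and Rivoirard, V. (2017). Adaptive wavelet multivariate regression with errors in variables. *Electron. J. Stat.* 11. arXiv:1601.02762.
- Clémençon, S. (2003). Nonparametric estimation for some specific classes of hidden Markov models. Preprint.
- Comte, F. and Lacour, C. (2013). Anisotropic adaptive kernel deconvolution. *Ann. Inst. H. Poincaré Probab. Statist.* 49.
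- Deb, N. and Mukherjee, D. (2024). Trade-off between dependence and complexity for nonparametric learning: an empirical process approach. arXiv:2401.08978.
- Delaigle, A., Fan, J. and Carroll, R. J. (2009). A design-adaptive local polynomial estimator for the errors-in-variables problem. *J. Amer. Statist. Assoc.* 104.
- DeVore, R. A. and Lorentz, G. G. (1993). *Constructive Approximation*. Springer.
- Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* 19.
- Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Ann. Statist.* 39.
- Janz, D. (2026). Self-normalised Bennett inequalities for Hilbert-valued martingales. arXiv:2608.15874.
- Lacour, C. (2007). Adaptive estimation of the transition density of a Markov chain. *Ann. Inst. H. Poincaré Probab. Statist.* 43.
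- Lacour, C. (2008a). Least squares type estimation of the transition density of a particular hidden Markov chain. *Electron. J. Stat.* 2, 1–39. arXiv:0801.2624.
- Lacour, C. (2008b). Adaptive estimation of the transition density of a particular hidden Markov chain. *J. Multivariate Anal.* 99, 787–814.
- Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22.
- Rio, E. (2000). *Théorie asymptotique des processus aléatoires faiblement dépendants*. Springer.
- Sart, M. (2014). Estimation of the transition density of a Markov chain. *Ann. Inst. H. Poincaré Probab. Statist.* 50, 1028–1068.
- Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.
- Viennet, G. (1997). Inequalities for absolutely regular sequences: application to density estimation. *Probab. Theory Related Fields* 107.
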